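# Young's theorem for committee elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a rule selecting a set of winning size-$k$ committees is anonymous, neutral, consistent and continuous if and only if it maximizes a total score. This holds for every number of candidates, every committee size and every ballot format. For $k=1$ it is the theorem of Young and Myerson. For committees, characterizations were known only for rules that rank all committees, or for subclasses defined by further axioms. Adding a monotonicity axiom gives full characterizations of ABC scoring rules and of committee scoring rules as choice rules, which solves a problem posed by Lackner and Skowron. We also show that weak efficiency cannot replace monotonicity, and that the analogous theorem for rules selecting rankings is false.

## 1. Introduction

### The model

Fix integers $1\le k<m$. The candidates are $[m]=\{1,\dots,m\}$, and $G$ is the symmetric group on $[m]$. Let $X$ be the set of *committees*, the $k$-subsets of $[m]$. Write $W^c=[m]\setminus W$.

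Let $B$ be any nonempty set of *ballots* on which $G$ acts. Examples are approval sets, rankings, partial orders and utility vectors. A *profile* is a nonzero, finitely supported function $p:B\to\mathbb N_0$, counting the voters who cast each ballot. A *rule* $f$ assigns to each profile a nonempty set $f(p)\subseteq X$. Anonymity is thus built into the definition. A rule is

- **neutral** if $f(gp)=gf(p)$ for all $g\in G$;
- **consistent** if $f(p+q)=f(p)\cap f(q)$ whenever this intersection is nonempty;
- **continuous** if for all $p,q$ there is a positive integer $r$ with $f(rp+q)\subseteq f(p)$.

It is *trivial* if $f(p)=X$ for all $p$.

A *score function* is a map $s:B\times X\to\mathbb R$ with $s(gb,gW)=s(b,W)$ for all $g\in G$. It defines the *scoring rule*
$$f(p)=\operatorname*{argmax}_{W\in X}\ \sum_{b\in B}p(b)\,s(b,W).$$

Two cases are central in multiwinner voting.

- For approval ballots, a score function depends only on $|b\cap W|$ and $|b|$. If it is nondecreasing in $|b\cap W|$, the rule is an *ABC scoring rule* [7, 8]. Examples are Approval Voting, Proportional Approval Voting and Satisfaction Approval Voting.
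- For ranked ballots, a score function depends only on the set of positions that $W$ occupies in $b$. If moving a member of $W$ up never lowers the score, the rule is a *committee scoring rule* [6]. Examples are SNTV, Bloc, $k$-Borda and Chamberlin–Courant.

### Previous results

For $k=1$, Young [13] characterized scoring rules on ranked ballots, and Myerson [10] extended the result to abstract ballots.

For general $k$, Skowron, Faliszewski and Slinko [11] characterized committee scoring rules, and Lackner and Skowron [7] characterized ABC scoring rules. Both theorems assume that the rule outputs a *transitive ranking of all committees*, and both impose the axioms on that ranking.

In the standard model, only the winning committees are output. Here Lackner and Skowron [8] stated a partial characterization under an extra hypothesis, 2-nonimposition, and left the full characterization as "important future work". Dong and Lederer [5] pointed out that the proof in [8] is incomplete, and that the extra hypothesis excludes Approval Voting. They characterized two subclasses of ABC scoring rules: Thiele rules, using independence of losers, and ballot-size-weighted approval rules, using choice set convexity and weak efficiency. They also noted that for ranked ballots the known results concern ranking rules, or hold only within the class of scoring rules. To my knowledge these are the best previous results.

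### New results

**Theorem 1.** *For all $1\le k<m$ and every ballot set $B$, a rule is neutral, consistent and continuous if and only if it is a scoring rule. The score function is unique up to replacing $s(b,W)$ by $\lambda s(b,W)+c(b)$ with $\lambda>0$.*

For approval or ranked ballots, a voter *promotes $x$ over $y$* if she exchanges $x$ and $y$ in her ballot, where beforehand

- $y$ was approved and $x$ was not (approval ballots), or
- $y$ was ranked immediately above $x$ (ranked ballots).

Call a rule **monotone** if, whenever some winning committee contains $x$ but not $y$, this is still true of some winning committee after one voter promotes $x$ over $y$.

**Theorem 2.** *A rule on approval ballots is an ABC scoring rule if and only if it is neutral, consistent, continuous and monotone. A rule on ranked ballots is a committee scoring rule if and only if it satisfies the same four axioms.*

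The axiom proposed in [8] for the role of monotonicity is *weak efficiency*: replacing a member of a winning committee whom nobody approves by any non-member gives a winning committee. A rule is *2-nonimposing* if any two committees are exactly the winners of some profile.

**Proposition 3.** *For $2\le k\le m-2$, there is a neutral, consistent, continuous, weakly efficient and 2-nonimposing rule on approval ballots that is not an ABC scoring rule.*

So Theorem 1 of [8] is false as stated. By our Theorem 1, the rules it describes do maximize a score, but the score need not be monotone.

Theorem 1 depends on the outcomes being committees.

**Proposition 4.** *Let $m\ge3$, and let both ballots and outcomes be rankings of $[m]$. There is a neutral, consistent and continuous rule that does not maximize any total score.*

Conitzer, Rognlie and Xia [4] conjectured that no such rule exists. Proposition 4 refutes this when the axioms are imposed on finite electorates, or equivalently on rational weights as in [9]. It does not address the version in which consistency is required for arbitrary real weights.

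### Method

We start from the method by which Bubboloni and Gori [2], developing Young [12], characterize the net-outdegree rule on networks. They extend a consistent rule to a rational representation of $G$. They then use symmetry to show that all cycles produce complete ties, and conclude that the rule depends only on vertex scores.

We apply this method on the Johnson graph, whose vertices are the committees. Symmetry kills the circulation around triangles (Lemma 9), and this produces scores (Lemma 10). Convex cones and separating hyperplanes enter as in [13].

The main new difficulty is that two committees can have adjacent winning regions while differing in many members. Sections 5 and 6 resolve this by comparing the walls of a winning region along faces of codimension two.

## 2. Winning cones

We assume that $B$ is finite until the end of Section 7. Let $f$ be neutral, consistent and continuous. Put $n=|B|$ and $E=\mathbb R^B$. The group $G$ acts on $E$, and on its dual $E^*$ by $(gu)(v)=u(g^{-1}v)$.

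### Pairs of committees

The *distance* between committees $W$ and $U$ is $|W\setminus U|$. The group $G$ is transitive on ordered pairs at a given distance. In particular, any two committees are exchanged by some permutation. A transposition fixes a committee exactly when its two candidates are both inside it or both outside it.

Call a pair $(W,U)$ *proper* if $U\notin\{W,W^c\}$.

**Lemma 5.** *If $(W,U)$ is proper, some transposition fixes $U$ and moves $W$. Moreover, the graph on $X$ with edges $\{gW,gU\}$, $g\in G$, is connected.*

*Proof.* If no such transposition existed, $W$ would be a union of some of the sets $U$ and $U^c$, so the pair would not be proper. Given such a transposition $\tau$, both $W$ and $\tau W$ are joined to $U$. By symmetry, any two committees at distance one lie in the same component, so the graph is connected. ∎

A *potential* is a family $s=(s_T)_{T\in X}$ in $E^*$ with $s_{gT}=gs_T$ and $\sum_Ts_T=0$. Potentials form a vector space. Through $s_T(v)=\sum_bv(b)s(b,T)$, they are exactly the score functions normalized by $\sum_Ts(b,T)=0$. Lemma 5 gives the following principle.

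> **(U)** If a potential $s$ has $s_W=s_U$ for one pair that is proper or at distance one, then $s=0$.

### Extending the rule

Let $\mathbf 1$ be the profile containing each ballot once. Neutrality gives $f(\mathbf 1)=X$. Consistency then gives $f(p+\mathbf 1)=f(p)$ and $f(rp)=f(p)$ for positive integers $r$.

For $v\in\mathbb Q^B$, define
$$f(v)=f(rv+r'\mathbf 1),$$
where $r,r'$ are positive integers making the argument a profile. This is well defined: two such profiles, after multiplication by suitable positive integers, differ by an integer multiple of $\mathbf 1$.

The extension is neutral and consistent. It is invariant under positive rational scaling, and $f(0)=X$. Continuity gives, for all rational $v,w$, a rational $t>0$ with $f(tv+w)\subseteq f(v)$.

Let $R_W=\{v\in\mathbb Q^B:W\in f(v)\}$, and let $C_W$ be its closure in $E$. The set $R_W$ is closed under nonnegative rational combinations, so $C_W$ is a closed convex cone. These finitely many cones cover $E$, and $gC_W=C_{gW}$. Hence each has nonempty interior.

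**Lemma 6.**

1. *For rational $v$, we have $f(v)=\{W:v\in C_W\}$.*
2. *If $C_U$ meets the interior of $C_W$, then $C_U=C_W$.*

*Proof.* A rational interior point of $C_W$ lies inside a simplex with vertices in $R_W$. Its barycentric coordinates are rational, so it belongs to $R_W$.

(1) Let $v\in C_W$ be rational, and take a rational $w\in\operatorname{int}C_W$. For every rational $t>0$, the point $tv+w$ is interior to $C_W$, so $W\in f(tv+w)$. Continuity gives $W\in f(v)$. The other inclusion holds by definition.

(2) Since $C_U$ is the closure of its interior, the two interiors share a rational point $v$. Let $w\in R_W$. For small rational $\varepsilon>0$ we have $v-\varepsilon w\in R_W$, and hence
$$U\in f(v)=f(v-\varepsilon w)\cap f(w).$$
So $R_W\subseteq R_U$. The reverse inclusion follows in the same way. ∎

If $C_W=C_U$ for a proper pair, then all the cones coincide by Lemma 5, and $f$ is trivial. So a nontrivial rule is of one of two kinds:

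- *separated*: all the cones are distinct;
- *folded*: $m=2k\ge4$, and $C_W=C_U$ exactly when $U\in\{W,W^c\}$.

**In Sections 3–6, $f$ is separated.** We may also assume $k\le m/2$ there, since complementing all committees preserves both the axioms and the conclusion.

## 3. Walls

For $W\ne U$, choose a nonzero $u^0_{WU}\in E^*$ that is nonnegative on $C_W$ and nonpositive on $C_U$. Put
$$u_{WU}=\sum_{g\in G}g^{-1}\bigl(u^0_{gW,gU}-u^0_{gU,gW}\bigr).$$
Every summand is positive on $\operatorname{int}C_W$ and negative on $\operatorname{int}C_U$, so the same holds for $u_{WU}$. Moreover,
$$u_{gW,gU}=g\,u_{WU},\qquad u_{UW}=-u_{WU}.$$

We have
$$C_W=\{v:u_{WU}(v)\ge0\text{ for all }U\ne W\}.$$
Indeed, a point satisfying all these inequalities strictly lies in no other cone, so it lies in $C_W$. A point $v$ satisfying them weakly is the limit of such points $v+\varepsilon w$, with $w\in\operatorname{int}C_W$. Thus $C_W$ is polyhedral.

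Call $U\neq W$ a *neighbour* of $W$ if $\dim(C_W\cap C_U)=n-1$. This relation is symmetric and $G$-invariant.

**Lemma 7.** *The map $U\mapsto C_W\cap C_U$ is a bijection from the neighbours of $W$ to the facets of $C_W$. For each neighbour $U$, we have $C_W\cap C_U=C_W\cap\ker u_{WU}$, and some profile has winning set exactly $\{W,U\}$.*

*Proof.* Let $U$ be a neighbour, and put $F_U=C_W\cap C_U$. This set spans $\ker u_{WU}$. A relative interior point of $F_U$ is interior to $C_W\cup C_U$, so by Lemma 6(2) it lies in no third cone.

Let $K$ be the stabilizer of the unordered pair $\{W,U\}$. Its fixed space $E^K$ is a rational subspace. Some element of $K$ exchanges $W$ and $U$, and so negates $u_{WU}$. Hence $E^K\subseteq\ker u_{WU}$. Averaging over $K$ shows that $E^K$ meets the relative interior of $F_U$. The intersection is open in $E^K$, so it contains a rational point $v_U$. By Lemma 6(1), $f(v_U)=\{W,U\}$.

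Now let $F$ be a facet of $C_W$. Every boundary point of $C_W$ lies in another cone, so the closed sets $F\cap C_U$, $U\ne W$, cover $F$. Those of dimension $n-1$ already cover $F$, because the others are nowhere dense in $F$. If $F\cap C_U$ has dimension $n-1$, then $U$ is a neighbour and $F_U\subseteq F$.

Suppose two distinct neighbours $U,U'$ arise in this way. Then $v_U+v_{U'}$ lies in $F$, and hence in a second cone. But consistency gives $f(v_U+v_{U'})=\{W\}$, contradicting Lemma 6(1). So $F=F_U$ for exactly one neighbour $U$.

Conversely, for any neighbour $U$, the face $C_W\cap\ker u_{WU}$ contains $F_U$. It is therefore a facet, and it equals $F_U$ by the preceding paragraph. ∎

Fix $W$ from now on. For a neighbour $U$, write $u_U=u_{WU}$ and $F_U=C_W\cap C_U$. Call two neighbours $U,U'$ *linked* if $\dim(F_U\cap F_{U'})=n-2$. We use three standard facts about polyhedra [14].

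- **(P1)** The cone $C_W$ is defined by the inequalities $u_U\ge0$, with $U$ a neighbour.
- **(P2)** Inside $\ker u_U$, the facet $F_U$ is defined by the inequalities $u_{U'}\ge0$, with $U'$ linked to $U$. For linked $U,U'$, every functional vanishing on $F_U\cap F_{U'}$ is a linear combination of $u_U$ and $u_{U'}$.
- **(P3)** The graph of linked pairs is connected, and deleting one vertex does not disconnect it.

For (P3), note that this graph is the graph of a polytope, namely a cross-section of the dual cone of $C_W$. The statement is obvious in dimension at most one, and follows from Balinski's theorem [1] otherwise.

**Lemma 8.** *Let $U,U'$ be linked. Then*
$$u_{UU'}=\beta u_{U'}-\alpha u_U\qquad\text{with }\alpha,\beta\ge0\text{ not both zero}.\tag{1}$$
*If a transposition $\tau$ fixes $U$ and $U'$ and moves $W$, then*
$$(1-\tau)u_U=\lambda(1-\tau)u_{U'}\qquad\text{for some }\lambda>0.\tag{2}$$

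*Proof.* The nonzero functional $u_{UU'}$ vanishes on $F_U\cap F_{U'}\subseteq C_U\cap C_{U'}$. By (P2) it has the form $\beta u_{U'}-\alpha u_U$. Evaluating at relative interior points of $F_U$ and $F_{U'}$ gives $\beta\ge0$ and $\alpha\ge0$.

Since $\tau$ fixes $u_{UU'}$, we get $\alpha(1-\tau)u_U=\beta(1-\tau)u_{U'}$. If $(1-\tau)u_U=0$, then $u_{\tau W,U}=u_{WU}$. The distinct neighbours $W$ and $\tau W$ of $U$ would then give the same facet of $C_U$, contrary to Lemma 7. Likewise $(1-\tau)u_{U'}\ne0$. Hence $\alpha$ and $\beta$ are both positive. ∎

## 4. Cycles vanish

Let $M\subseteq E^*$ be the span of all the functionals $u_{TT'}$. It is $G$-invariant. We record a simple observation:
$$\text{if } z \text{ is rational and } f(z)\cap f(-z)\ne\varnothing, \text{ then } u(z)=0\text{ for all }u\in M.\tag{3}$$
Indeed, consistency gives $f(z)\cap f(-z)=f(0)=X$, so $z$ lies in every cone.

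**Lemma 9.** *For any three candidates, the operator $\mathrm{Alt}=\sum_g\operatorname{sgn}(g)\,g$, summed over their six permutations, annihilates $M$.*

*Proof.* Let $v$ be rational, put $z=\mathrm{Alt}\,v$, and choose $T\in f(z)$. Two of the three candidates lie on the same side of $T$. Their transposition $\tau$ satisfies $\tau T=T$ and $\tau z=-z$. By neutrality, $T\in f(-z)$. So (3) gives $(\mathrm{Alt}\,u)(v)=u(z)=0$ for all $u\in M$. ∎

We write $S+x$ and $S-x$ for adding and removing one element.

**Lemma 10.** *Let $x\in W$, $y\notin W$ and $\tau=(x\,y)$. Suppose that $\varphi\in M$ satisfies $\tau\varphi=-\varphi$ and is fixed by $\mathrm{Sym}(W-x)\times\mathrm{Sym}(W^c-y)$. Then $\varphi=s_W-s_{\tau W}$ for some potential $s$.*

*Proof.* The Johnson graph joins committees at distance one. The group in the statement is the stabilizer of the directed edge $(W,\tau W)$. So
$$\omega(gW,g\tau W)=g\varphi$$
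defines an equivariant function on all directed edges. It is antisymmetric because $\tau\varphi=-\varphi$.

Every triangle has the form $\{S+a_i\}_{i=1}^3$ or $\{S-a_i\}_{i=1}^3$. Let $\gamma\in M$ be the sum of $\omega$ around it. A permutation $g$ of $a_1,a_2,a_3$ sends $\gamma$ to $\operatorname{sgn}(g)\gamma$. By Lemma 9, $6\gamma=\mathrm{Alt}\,\gamma=0$.

We now construct $s$ with $\omega(T,T')=s_T-s_{T'}$ on all edges. Proceed by induction on the *level* of $T$, its distance from $W$, starting with $s_W=0$. Given $T$, set $s_T=s_{T'}+\omega(T,T')$ for an adjacent $T'$ of lower level.

The possible choices are $T'=T-a+c$ with $a\in T\setminus W$ and $c\in W\setminus T$. Two choices differing only in $a$, or only in $c$, form a triangle with $T$. So all choices give the same $s_T$.

It remains to check an edge $\{S+a,S+a'\}$ within one level. Its ends have a common adjacent vertex of lower level:

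- if $a,a'\notin W$, take $S+c$ with $c\in W\setminus S$;
- if $a,a'\in W$, take $S+a+a'-c$ with $c\in S\setminus W$.

The triangle identity then gives the required equation on this edge.

Finally, subtract the mean so that $\sum_Ts_T=0$. This normalized solution is unique. For each $g$, the family $(g^{-1}s_{gT})_T$ is also a normalized solution, so $s$ is equivariant. ∎

## 5. Each proper wall comes from a potential

Call a neighbour $U$ *proper* if $(W,U)$ is a proper pair. Say that a committee *splits* a set if it contains some but not all of its elements.

All ordered pairs of disjoint transpositions are conjugate in $G$. So the following condition holds either for all such pairs $(\rho,\rho')$ or for none:
$$(1-\rho)(1-\rho')M\ne0.\tag{4}$$

**Lemma 11.** *Assume (4). Let $U$ be a neighbour, and let $\rho,\rho'$ be disjoint transpositions that fix both $W$ and $U$. Then some $U'$ linked to $U$ is moved by both $\rho$ and $\rho'$.*

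*Proof.* By (4), there is a rational $v$ such that some element of $M$ is nonzero at $z=(1-\rho)(1-\rho')v$. Since $\rho z=\rho'z=-z$, every functional fixed by $\rho$ or by $\rho'$ vanishes at $z$. In particular, $u_U(z)=0$.

If $u_{U'}(z)=0$ for all $U'$ linked to $U$, then (P2) gives $\pm z\in F_U\subseteq C_W$. By Lemma 6(1), this contradicts (3). So $u_{U'}(z)\ne0$ for some linked $U'$. Then neither transposition fixes $u_{WU'}$. Both fix $W$, so neither fixes $U'$. ∎

**Lemma 12.** *For every proper neighbour $U$ there is a unique potential $s$ with $u_U=s_W-s_U$.*

*Proof.* Uniqueness follows from (U). For existence, put $u=u_U$ and
$$A=W\cap U,\qquad P=W\setminus U,\qquad Q=U\setminus W,\qquad D=(W\cup U)^c.$$
The functional $u$ is fixed by
$$H=\mathrm{Sym}(A)\times\mathrm{Sym}(P)\times\mathrm{Sym}(Q)\times\mathrm{Sym}(D).$$
If $|P|=1$, Lemma 10 applies directly to $u$. So assume $|P|=|Q|\ge2$. Since $k\le m/2$, we have $|D|\ge|A|$. Since $U\ne W^c$, it follows that $D\ne\varnothing$.

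**Step 1: two identities.** We claim that
$$(1-(a\,x'))(1-(x\,d))\,u=0\qquad(a\in A,\ \ x\ne x'\in P,\ \ d\in D),\tag{5}$$
$$(1-(y\,d'))(1-(x\,d))\,u=0\qquad(x\in P,\ \ y\in Q,\ \ d\ne d'\in D).\tag{6}$$
By $H$-invariance, it suffices to prove each identity for one choice of the candidates. Identity (5) is vacuous if $A=\varnothing$, and (6) is vacuous if $|D|=1$. Both are immediate if (4) fails, so assume (4).

Each identity has the form $(1-\rho)(1-\tau)u=0$. Here $\tau=(x\,d)$ fixes $U$ and moves $W$, while $\rho$ fixes $W$ and commutes with $\tau$. It suffices to find a neighbour $U'$ linked to $U$ that is fixed by both $\rho$ and $\tau$, because (2) then gives
$$(1-\rho)(1-\tau)u=\lambda(1-\tau)(1-\rho)u_{U'}=0.$$

*Case $|D|\ge2$.* For (5), Lemma 11 gives a linked $U'$ that splits $P$ and $D$. Take any $a\in A$. Choose $x'\in P$ on the same side of $U'$ as $a$, and choose $x\in P$ and $d\in D$ on the other side. Then $(a\,x')$ and $(x\,d)$ fix $U'$.

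For (6), Lemma 11 gives a linked $U'$ that splits $Q$ and $D$. Take any $x\in P$. Choose $d\in D$ on the same side of $U'$ as $x$, and choose $y\in Q$ and $d'\in D$ on the other side. Then $(y\,d')$ and $(x\,d)$ fix $U'$.

Together with Step 2 below, this proves the lemma for all neighbours with $|D|\ge2$. We may therefore use it for those neighbours in the remaining case.

*Case $|D|=1$.* Only (5) needs proof, and only when $A=\{a\}$ and $D=\{d\}$. Then $m=2k$. Lemma 11 gives a linked $U'$ that splits $P$ and $Q$. Note that
$$|(W\cup U')^c|=|W\cap U'|\ge1.$$

Suppose this number is $1$. Since $U'$ splits $P$, the single element $x$ of $W\cap U'$ lies in $P$, so $a\notin U'$. Since $U'$ splits $Q$, the single element of $(W\cup U')^c$ lies in $Q$, so $d\in U'$. For any $x'\in P-x$, both $(a\,x')$ and $(x\,d)$ fix $U'$, as required.

Suppose the number is at least $2$. By the previous case, $u_{U'}=s'_W-s'_{U'}$ for some potential $s'$. Choose $x\in P$ on the same side of $U'$ as $d$, and put $\tau=(x\,d)$. By (2),
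$$(1-\tau)u=\lambda(s'_W-s'_{\tau W}).$$
For $x'\in P-x$, the transposition $(a\,x')$ fixes both $W$ and $\tau W$. This gives (5).

**Step 2: constructing the potential.** Fix $x\in P$ and $d\in D$. Put $\tau=(x\,d)$ and $\varphi=(1-\tau)u$. Then $\tau\varphi=-\varphi$, and $\varphi$ is fixed by the symmetric groups of $A$, $P-x$, $Q$ and $D-d$. By (5) and (6), it is fixed by all of $\mathrm{Sym}(W-x)\times\mathrm{Sym}(W^c-d)$. Lemma 10 gives a potential $s$ with $\varphi=s_W-s_{\tau W}$.

Let $e=u-(s_W-s_U)$. Since $\tau U=U$, we have $(1-\tau)e=0$. The functional $e$ is also fixed by $H$, so it is fixed by $\mathrm{Sym}(P\cup D)$.

Let $\sigma$ exchange $P$ with $Q$ and fix all other candidates. Then $\sigma e=-e$. Conjugating by $\sigma$ shows that $e$ is also fixed by $\mathrm{Sym}(Q\cup D)$. As $D\ne\varnothing$, these two groups generate $\mathrm{Sym}(P\cup Q\cup D)$, which contains $\sigma$. Hence $e=\sigma e=-e$, so $e=0$. ∎

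## 6. One potential for all walls

**Lemma 13.** *There is a potential $s$ such that, for every neighbour $U$, the functional $u_U$ is a positive multiple of $s_W-s_U$. If $m\ge3$, then $W$ has a proper neighbour.*

*Proof.* If $m=2$, take $s_T=u_{T,T^c}$. Now let $m\ge3$. There are at least three congruent cones with disjoint interiors, so $C_W$ is neither a half-space nor all of $E$. Thus $W$ has at least two neighbours, and at least one of them is proper.

**Proper neighbours.** Let $U,U'$ be linked proper neighbours, with potentials $s,s'$ from Lemma 12. We show that $s$ is a positive multiple of $s'$.

If some transposition $\tau$ fixes $U$ and $U'$ and moves $W$, then (2) reads
$$s_W-s_{\tau W}=\lambda(s'_W-s'_{\tau W}),\qquad\lambda>0.$$
By (U), $s=\lambda s'$.

Otherwise, $W$ is a union of some of the four sets
$$U\cap U',\qquad U\setminus U',\qquad U'\setminus U,\qquad(U\cup U')^c.$$
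Suppose $W$ contains exactly one of the middle two, say $U\setminus U'$. The rest of $W$ has $|U\cap U'|$ elements, so it equals $U\cap U'$ or $(U\cup U')^c$. Then $W=U$ or $W=(U')^c$, contradicting properness. So $W$ contains both or neither, and $U,U'$ are equidistant from $W$. Some permutation then fixes $W$ and maps $U$ to $U'$. This gives $u_{U'}=s_W-s_{U'}$, so $s=s'$.

At most one neighbour is not proper. By (P3), the proper neighbours are connected by links among themselves. So a single potential $s$ serves for all of them.

**The complement.** It remains to treat the case where $m=2k$ and $W^c$ is a neighbour. Define potentials
$$t_T=u_{T,T^c},\qquad o_T=s_T-s_{T^c}.$$
We must show that $t$ is a positive multiple of $o$.

By (P3), some proper neighbour $U$ is linked to $W^c$. By (1),
$$u_{U,W^c}=\beta t_W-\alpha(s_W-s_U),$$
with $\alpha,\beta\ge0$ not both zero. A permutation exchanging $U$ and $W^c$ also exchanges $U^c$ and $W$, and it negates the left side. Apply it and add the two equations. The result is
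$$\beta(t_W-t_U)=\alpha(o_W-o_U).$$
By (U), $\beta t=\alpha o$. If $\beta>0$, then $\alpha>0$ because $t\ne0$, and we are done.

Suppose $\beta=0$. Then $o=0$, that is, $s_T=s_{T^c}$ for all $T$. The pairs $(W,U)$ and $(W^c,U^c)$ lie in one $G$-orbit. So $U^c$ is a neighbour of $W^c$, and $u_{W^c,U^c}$ is a positive multiple of $s_{W^c}-s_{U^c}=s_W-s_U$.

The face $R=F_U\cap F_{W^c}$ therefore lies in $C_{W^c}\cap\ker u_{W^c,U^c}$, which is contained in $C_{U^c}$ by Lemma 7. Since also $R\subseteq C_U$, the functional $t_U$ vanishes on $R$. By (P2),
$$t_U=\mu t_W+\nu(s_W-s_U)$$
for some real $\mu,\nu$.

By Lemma 5, choose a transposition $\tau$ that fixes $U$ and moves $W$. Applying $1-\tau$ shows that the potential $\mu t+\nu s$ takes the same value at $W$ and $\tau W$. By (U), it is zero. Complementing committees negates $t$ and preserves $s$, so $\mu t=0$ and $\nu s=0$. Then $t_U=0$, a contradiction. ∎

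## 7. Proof of Theorem 1

Every scoring rule is neutral by definition. It is consistent because total scores are additive. It is continuous because a strict score gap in $p$ persists in $rp+q$ for large $r$.

For the converse, first let $B$ be finite. The trivial rule is given by $s=0$, and by no other normalized score function. So let $f$ be nontrivial.

**Separated rules.** Take $s$ from Lemma 13, and put
$$N_T=\{v:s_T(v)\ge s_{T'}(v)\text{ for all }T'\}.$$
By (P1) and equivariance, $N_T\subseteq C_T$ for all $T$. Any $v\in\operatorname{int}C_T$ lies in some $N_{T'}\subseteq C_{T'}$, and Lemma 6(2) forces $T'=T$. Taking closures gives $C_T=N_T$. By Lemma 6(1), $f$ is the scoring rule of $s$.

**Folded rules.** Here every winning set is closed under complementation. Define
$$f'(p)=\{T-m:\ T\in f(p),\ m\in T\}.$$
This rule selects $(k-1)$-subsets of $[m-1]$, with $\mathrm{Sym}([m-1])$ acting on the same ballots. It is neutral, consistent and continuous. Its cones are the distinct cones of $f$, so it is separated, and it has a score function $s'$.

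For $m\in T$, put $\tilde s(b,T)=\tilde s(b,T^c)=s'(b,T-m)$. Maximizing total $\tilde s$-score gives $f$. By neutrality of $f$, so does maximizing the total of $\tilde s(gb,gT)$, for each $g\in G$. A sum of functions with the same set of maximizers has that same set of maximizers. So
$$s(b,T)=\sum_{g\in G}\tilde s(gb,gT)$$
is an invariant score function for $f$.

Applying Lemmas 7 and 13 to $f$ or to $f'$ also gives the following fact.

> **(T)** Let $m\ge3$, let $B$ be finite, and let $f$ be nontrivial. There is a proper pair $(W,U)$ with $\dim(C_W\cap C_U)=n-1$, and a profile whose winning set is $\{W,U\}$ if $f$ is separated, or $\{W,U,W^c,U^c\}$ if $f$ is folded.

**Uniqueness.** Let the potentials $s,s'$ both represent the nontrivial rule $f$. Take $(W,U)$ from (T), or take the two committees if $m=2$. The functionals $s_W-s_U$ and $s'_W-s'_U$ are nonzero by (U). Both vanish on the hyperplane spanned by $C_W\cap C_U$, and both are nonnegative on $C_W$. So one is a positive multiple of the other, and (U) gives $s'=\lambda s$ with $\lambda>0$.

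**Infinite ballot sets.** Every finite set of ballots lies in a finite $G$-invariant set. If $f$ is nontrivial, fix such a set $B_0$ on which it is nontrivial, and a normalized score function $s^0$ representing it there.

By existence and uniqueness, on every finite invariant $B'\supseteq B_0$ exactly one normalized score function represents $f$ and extends $s^0$. These functions are compatible under restriction, so they define a score function on $B$. It represents $f$ because profiles have finite support. It is determined by $s^0$, which is unique up to positive scaling. ∎

## 8. Approval and ranked ballots

### Proof of Theorem 2

By Theorem 1, it suffices to consider a scoring rule $f$ with score function $s$. Suppose a voter with ballot $b$ promotes $x$ over $y$, and put $\tau=(x\,y)$. The score of a committee $T$ changes by
$$\delta(T)=s(\tau b,T)-s(b,T)=s(b,\tau T)-s(b,T).$$
Thus $\delta(\tau T)=-\delta(T)$, and $\delta(T)=0$ if $\tau$ fixes $T$. In both ballot formats, the monotonicity required of $s$ is exactly this condition:
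$$\text{for every promotion, }\ \delta(T)\ge0\ \text{ whenever }x\in T\text{ and }y\notin T.\tag{7}$$

If (7) holds, the scores of committees containing $x$ but not $y$ do not fall, and no other score rises. So $f$ is monotone.

Suppose (7) fails, say $\delta(W)<0$ with $x\in W$ and $y\notin W$. Then $f$ is nontrivial. If $m=2$, the promotion applied to the profile $\mathbf 1$ violates monotonicity.

Let $m\ge3$. By (T), Lemma 5 and neutrality, there are a committee $U$ fixed by $\tau$ and a profile $p$ whose winning set is $\{W,U\}$, or $\{W,U,W^c,U^c\}$ in the folded case. In the folded case, the total scores of $T$ and $T^c$ agree on the full-dimensional cone $C_T$, and hence everywhere. So in that case $\delta(W^c)=\delta(W)<0$.

The profile $rp+\mathbf 1$ contains the ballot $b$, and $W$ wins in it. For large $r$, the winners after the promotion are the members of $f(p)$ with the largest $\delta$. These are $U$ and, in the folded case, $U^c$. Both are fixed by $\tau$, so neither contains $x$ without $y$. Hence $f$ is not monotone. ∎

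**Remark.** For $k<m/2$, monotonicity can be replaced by candidate monotonicity in the sense of [6]: a member of some winning committee remains in some winning committee when promoted. Condition (7) clearly implies this. For the converse, $W\cup U\ne[m]$, so in the proof above we may arrange $x\in W\setminus U$ and $y\notin W\cup U$. After the promotion, the only winner is $U$, which does not contain $x$.

### Proof of Proposition 3

Let $N=|X|$. A ballot $b$ of size $k$ gives a committee $W$ the score $N$ if $W=b$, the score $-1$ if $|b\cap W|=k-1$, and $0$ otherwise. Ballots of other sizes give all committees $0$. The resulting scoring rule is neutral, consistent and continuous.

If no ballot of size $k$ is cast, all committees win. Otherwise, suppose $r>0$ such ballots are cast. The most frequent one is cast $c\ge r/N$ times, so as a committee it scores at least $Nc-(r-c)>0$. A committee that nobody casts scores at most $0$. So every winner is some voter's ballot, and has no unapproved member. Weak efficiency follows in both cases.

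In the profile consisting of two ballots $W,U\in X$, exactly $W$ and $U$ win. So the rule is 2-nonimposing.

Since $2\le k\le m-2$, a ballot of size $k$ can meet a committee in $k-2$ candidates, which scores $0$, or in $k-1$ candidates, which scores $-1$. By the uniqueness part of Theorem 1, every score function for this rule has a strict decrease at this step. So the rule is not an ABC scoring rule. ∎

## 9. Rankings as outcomes

Lemma 7 found a rational point inside each wall by using a permutation that exchanges two committees. Two rankings need not be exchanged by any permutation, and the conclusion of that lemma can then fail.

### Proof of Proposition 4

Choose reals $w_1>\dots>w_m$ that are linearly independent over $\mathbb Q$. Let $S_p(a)$ be the positional score of candidate $a$ with these weights, and let $L_p(a)$ be its Borda score. Define $f(p)$ to be the set of rankings $a_1a_2\cdots a_m$ such that
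$$a_1\text{ maximizes }S_p,\qquad L_p(a_2)\ge L_p(a_3)\ge\dots\ge L_p(a_m).\tag{8}$$
The rule is neutral. It is continuous because a strict violation of (8) at $p$ persists at $rp+q$ for large $r$.

**Consistency.** Let $\pi\in f(p)\cap f(q)$ have top candidate $a$. Adding inequalities gives $f(p)\cap f(q)\subseteq f(p+q)$.

Conversely, let $\pi'\in f(p+q)$ have top candidate $a'$. Since $a$ maximizes both $S_p$ and $S_q$, so does $a'$. By rational independence, $a$ and $a'$ occupy each position equally often in $p$, and likewise in $q$. Hence $L_p(a)=L_p(a')$ and $L_q(a)=L_q(a')$.

The ranking $\pi$ sorts $[m]-a$ by $L_p$ and by $L_q$ simultaneously. By these equalities, $[m]-a'$ can also be sorted by both simultaneously. Any ordering of $[m]-a'$ by $L_p+L_q$ is therefore an ordering by each of them. So $\pi'\in f(p)\cap f(q)$.

**There is no score representation.** Suppose that $f$ maximizes linear functionals $\sigma_\pi$ of the profile. Let $K_\pi\subseteq\mathbb R^{m!}$ be the real cone defined by (8).

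The weight vector $w$, the Borda weight vector and the constant vector are linearly independent, because $w_1-2w_2+w_3\ne0$. Real combinations of permutation matrices include all matrices with zero row and column sums. Hence, for real $v$, the vectors $S_v$ and $L_v$ can be prescribed independently up to additive constants. In particular, each $K_\pi$ is full-dimensional.

All rankings tie at $\mathbf 1$, so the representation extends to all rational vectors. By density, $\sigma_\pi$ is maximal on all of $K_\pi$.

Take three candidates $a,b,c$, and fix an order of the others. Write $abc$ for the ranking that begins with $a,b,c$ and continues in that order. Consider the points of the hyperplane
$$H_{ab}=\{v:S_v(a)=S_v(b)\}$$
at which $a,b$ are the only maximizers of $S$, and at which $L$ ranks the other candidates strictly below $a,b,c$, strictly in the fixed order. Among these points,

- those with $L(a),L(b)>L(c)$ lie in $K_{abc}\cap K_{bac}$;
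- those with $L(a)>L(c)>L(b)$ lie in $K_{acb}\cap K_{bac}$.

Both sets are nonempty and open in $H_{ab}$. So $\sigma_{abc}=\sigma_{bac}=\sigma_{acb}$ on $H_{ab}$. Exchanging the roles of $b$ and $c$ gives $\sigma_{abc}=\sigma_{acb}$ on the different hyperplane $H_{ac}$. Hence $\sigma_{abc}=\sigma_{acb}$ everywhere.

But at a rational interior point of $K_{abc}$, the ranking $abc$ wins and $acb$ does not. This is a contradiction. ∎
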